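\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ \ }{\hfill$\Box$\bigskip}

\begin{document}

\title{One random array turns many $r$-cliques into a large complete $r$-partite subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikiforov proved that if $c^{r}\ln n\geq1$, then $cn^{r}$ cliques of order $r$
in a graph of order $n$ force a complete $r$-partite subgraph in which $r-1$
parts have $\lfloor c^{r}\ln n\rfloor$ vertices each and the last has more than
$n^{1-c^{r-1}}$. We derive this theorem, in a stronger form, from one union
bound and linearity of expectation.
\end{abstract}

\subsection*{Main results}

The purpose of this note is to give a direct proof of Nikiforov's theorem on
graphs with many cliques \cite{Nik08}.

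That theorem finds a complete $r$-partite subgraph with parts of logarithmic
size in every graph with a positive density of $r$-cliques. For $r=2$ this goes
back to K\H{o}v\'{a}ri, S\'{o}s and Tur\'{a}n \cite{KST54}. For general $r$ it
yields the Erd\H{o}s--Stone theorem \cite{ErSt46} with the logarithmic bound of
Bollob\'{a}s and Erd\H{o}s \cite{BoEr73}.

Several proofs are known. The original one is an induction on $r$. Each step
prunes the set of cliques until all degrees are large, and then applies a
K\H{o}v\'{a}ri--S\'{o}s--Tur\'{a}n lemma, proved by convexity, to an auxiliary
bipartite graph. R\"{o}dl and Schacht \cite{RoSc12}, Fox, Luo and Wigderson
\cite{FLW21}, and Fox, Wigderson and Zhou \cite{FWZ26} gave proofs with a better
dependence on the density. These also use lemmas of that type, and the last two
use a regularity lemma as well. Recently Mubayi \cite{Mub26} extended the case
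of equal parts to hypergraphs. He counts the patterns of cliques on lists of
vertices, applies H\"{o}lder's inequality in each part, and then removes
repeated vertices.

The proof below needs no induction hypothesis, pruning, convexity or bipartite
lemma, and it quotes no other result. We fill an array with vertices so that
each column is a uniformly random $r$-tuple, while the columns that happen to
be cliques usually fit together into a complete $r$-partite graph.

We keep the terminology of \cite{Nik08}. An $r$\emph{-clique} is a set of $r$
pairwise adjacent vertices, and $K_{r}(s_{1},\ldots,s_{r})$ stands for the
complete $r$-partite graph whose parts have $s_{1},\ldots,s_{r}$ vertices. A set
$M$ of $r$-cliques of a graph $G$ \emph{covers} a copy $H$ of
$K_{r}(s_{1},\ldots,s_{r})$ in $G$ if every edge of $H$ lies in a member of $M$,
and $H$ contains $\min_{i}s_{i}$ pairwise disjoint members of $M$.

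Part (ii) of the following statement is the main theorem of \cite{Nik08}.

\begin{theorem}
\label{main}Let $r\geq2$ and $c>0$, and let $M$ be a set of at least $cn^{r}$
$r$-cliques in a graph of order $n$.

\begin{enumerate}
\item[(i)] For every integer $s$ with $1\leq s\leq(c/2)\ln n$, the set $M$
covers a $K_{r}(s,\ldots,s,t)$ with $t>ne^{-s/c}$.

\item[(ii)] In particular, if $c^{r}\ln n\geq1$, then $M$ covers a
$K_{r}(s,\ldots,s,t)$ with $s=\lfloor c^{r}\ln n\rfloor$ and $t>n^{1-c^{r-1}}$.
\end{enumerate}
\end{theorem}

\subsubsection*{Remarks}

\begin{itemize}
\item[-] As in \cite{Nik08}, there is no further assumption that $n$ is large,
so $c$ and $r$ may depend on $n$.

\item[-] Part (i) allows $s=\lfloor(c/2)\ln n\rfloor$ with $t>\sqrt{n}$. Thus
the coefficient of $\ln n$ can be linear in $c$, as it is in Mubayi's argument.
This is not the best coefficient known. For fixed $r$, small $c$ and $n$ large
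in terms of both, equal parts of size $c^{1/2+o(1)}\ln n$ are found in
\cite{FWZ26}.
\end{itemize}

Theorem \ref{main} follows by substituting suitable values into one inequality.

\begin{lemma}
\label{array}Let $r\geq2$, $s\geq1$ and $1\leq m\leq t\leq n$ be integers, and
let $M$ be a set of $r$-cliques in a graph $G$ of order $n$. If $M$ covers no
$K_{r}(s,\ldots,s,t)$, then
\begin{equation}
\frac{r!\,|M|}{n^{r}}\leq\frac{s-1}{m}+(r-1)\,2^{(r-1)m}\,\frac{t-1}{n}.
\label{key}
\end{equation}
\end{lemma}

\begin{proof}
We may assume that every edge of $G$ lies in a member of $M$. Fill an
$r\times t$ array $(v_{ij})$ with vertices, row by row, as follows. To fill row
$i$, divide $V(G)$ into classes, putting two vertices in the same class when
they have the same neighbors in
\[
U_{i}=\{v_{hj}:h<i,\ j\leq m\}.
\]
Place all $n$ vertices around a circle, one class after another. Choose $v_{i1}$
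uniformly at random, and let $v_{i2},\ldots,v_{it}$ be the next $t-1$ vertices
on the circle.

Call the array \emph{pure} if every row stays in the class in which it starts.
For the first row there is only one class. For any other row there are at most
$2^{(r-1)m}$ classes, each with at most $t-1$ starting points from which the row
leaves it. Hence the probability $p$ that the array is not pure satisfies
\[
p\leq(r-1)\,2^{(r-1)m}\,\frac{t-1}{n}.
\]

Let $X$ be the number of $j\leq m$ such that $\{v_{1j},\ldots,v_{rj}\}\in M$. We
claim that $X\leq s-1$ whenever the array is pure. Otherwise, take a set $J$ of
$s$ such indices. If $j\in J$ and $h<i$, then the vertex $v_{hj}\in U_{i}$ is
adjacent to $v_{ij}$, and so, by purity, to every vertex of row $i$. Therefore
any two of the $r$ sets
\[
\{v_{1j}:j\in J\},\ \ldots,\ \{v_{r-1,j}:j\in J\},\ \{v_{r1},\ldots,v_{rt}\}
\]
are completely joined. These sets are disjoint because $G$ has no loops, and
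their sizes are $s,\ldots,s,t$ because no row repeats a vertex. They form a
$K_{r}(s,\ldots,s,t)$ in which the columns indexed by $J$ are $s$ disjoint
members of $M$. So $M$ covers this graph, a contradiction.

Finally, whatever the earlier rows are, $v_{ij}$ is uniformly distributed on
$V(G)$. Thus each column is uniformly distributed on $V(G)^{r}$. Since always
$X\leq m$, we obtain
\[
m\,\frac{r!\,|M|}{n^{r}}=\mathbb{E}X\leq s-1+mp,
\]
and (\ref{key}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
From $cn^{r}\leq\binom{n}{r}$ we get $1/c\geq r!\geq2^{r-1}$. To prove (i), set
\[
m=\left\lfloor\frac{s-1}{(r-1)c}\right\rfloor+1,\qquad
t=\lfloor ne^{-s/c}\rfloor+1.
\]
The inequality $x^{2}<e^{x}$, valid for all $x>0$, applied with $x=1/c$ gives
\begin{equation}
2^{(r-1)m}\leq2^{r-1}2^{(s-1)/c}\leq c^{-1}e^{(s-1)/c}<ce^{s/c}.
\label{est}
\end{equation}
As $e^{2s/c}\leq n$, it follows that $m<e^{s/c}\leq ne^{-s/c}<t\leq n$. Both
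terms on the right of (\ref{key}) are less than $(r-1)c$: the first by the
choice of $m$, and the second by (\ref{est}) and $(t-1)/n\leq e^{-s/c}$. The
left side is at least $r!\,c\geq2(r-1)c$. So (\ref{key}) fails, and by Lemma
\ref{array}, $M$ covers a $K_{r}(s,\ldots,s,t)$.

For (ii), let $s=\lfloor c^{r}\ln n\rfloor\geq1$. Since $c\leq1/2$, we have
$s\leq(c/2)\ln n$. Hence (i) applies and gives
$t>ne^{-s/c}\geq n^{1-c^{r-1}}$.
\end{proof}

\subsubsection*{Concluding remarks}

The ingredients of Lemma \ref{array} have precedents. It is Nikiforov's idea
\cite{Nik08} to keep track of disjoint cliques, our columns, rather than of all
transversals of the parts. Grouping vertices by their neighbors in a small set
is the pigeonhole step of the classical proofs of the Erd\H{o}s--Stone theorem.
It also underlies Lupanov's partition of a bipartite graph into complete
bipartite graphs \cite{Lup56} (see also \cite{KPSS25}), which is close to the
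case $r=2$ of the lemma. Making later vertices indistinguishable to earlier ones
is familiar from Ramsey theory \cite{ErRa52}, and averaging over arcs of a
circle from Katona's method \cite{Kat72}. Clique densities are averaged over the
cells of a cylinder partition in \cite{FLW21}, and over lists of vertices in
\cite{Mub26}.

What appears to be new is the choice of each row as a random arc of a freshly
sorted circle. The sorting supplies all the edges between different columns, yet
it does not change the distribution of any single column. For this reason the
density of cliques needs no attention during the construction, and is used only
once, at the end.

\begin{thebibliography}{99}

\bibitem{BoEr73} B. Bollob\'{a}s and P. Erd\H{o}s, On the structure of edge
graphs, \emph{Bull. London Math. Soc.} \textbf{5} (1973), 317--321.

\bibitem{ErRa52} P. Erd\H{o}s and R. Rado, Combinatorial theorems on
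classifications of subsets of a given set, \emph{Proc. London Math. Soc.} (3)
\textbf{2} (1952), 417--439.

\bibitem{ErSt46} P. Erd\H{o}s and A. H. Stone, On the structure of linear
graphs, \emph{Bull. Amer. Math. Soc.} \textbf{52} (1946), 1087--1091.

\bibitem{FLW21} J. Fox, S. Luo and Y. Wigderson, Extremal and Ramsey results on
graph blowups, \emph{J. Comb.} \textbf{12} (2021), 1--15; arXiv:1912.08328.

\bibitem{FWZ26} J. Fox, Y. Wigderson and Y. Zhou, Finding blowups one vertex at
a time, preprint (2026), arXiv:2605.23301.

\bibitem{Kat72} G. O. H. Katona, A simple proof of the Erd\H{o}s--Chao Ko--Rado
theorem, \emph{J. Combin. Theory Ser. B} \textbf{13} (1972), 183--184.

\bibitem{KST54} T. K\H{o}v\'{a}ri, V. T. S\'{o}s and P. Tur\'{a}n, On a problem
of K. Zarankiewicz, \emph{Colloq. Math.} \textbf{3} (1954), 50--57.

\bibitem{KPSS25} A. Krapivin, B. Przybocki, N. Sanhueza-Matamala and
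B. Subercaseaux, Optimal and efficient partite decompositions of hypergraphs,
preprint (2025), arXiv:2511.11855.

\bibitem{Lup56} O. B. Lupanov, On rectifier and switching-and-rectifier schemes
(in Russian), \emph{Dokl. Akad. Nauk SSSR} \textbf{111} (1956), 1171--1174.

\bibitem{Mub26} D. Mubayi, Large blow-ups of uniform hypergraphs, preprint
(2026), arXiv:2611.33108.

\bibitem{Nik08} V. Nikiforov, Graphs with many $r$-cliques have large complete
$r$-partite subgraphs, \emph{Bull. London Math. Soc.} \textbf{40} (2008),
23--25; arXiv:math/0703554.

\bibitem{RoSc12} V. R\"{o}dl and M. Schacht, Complete partite subgraphs in dense
hypergraphs, \emph{Random Structures Algorithms} \textbf{41} (2012), 557--573.

\end{thebibliography}

\end{document}
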